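\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
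\newcommand{\Om}{\Omega}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\des}{\mathrm{des}}

\begin{document}

\title[Splitting models over the reflex field]{Singularities and resolutions \\ of splitting models over the reflex field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study models of the flag variety of a Weil restricted group which are defined over the reflex field and carry the Pappas-Rapoport splitting. For Weil restrictions of $\GL_4$ with special parahoric level we prove that the smallest such models satisfy a form of Murphy's law. We also prove that every variety over $\bar\bbF_p$ has a log resolution inside the special fiber of any equivariant regular normal crossings model of this kind, once the ramification is large. Hence a proof of Pappas' conjecture on regular models which is compatible with splitting models would give resolution of singularities over $\bar\bbF_p$ in all dimensions.
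\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bad reduction of a Shimura variety, or of a moduli stack of shtukas, at a prime of parahoric level is governed by its local model. The first questions about these schemes have been answered. They are normal with reduced special fiber by Pappas-Zhu \cite{PZ13} and Levin \cite{Lev16}, and Cohen-Macaulay by Haines-Richarz \cite{HR}, cf.~\cite{FHLR, HSY} for the removal of the remaining hypotheses. The next question is whether they can be resolved. Pappas \cite{Pa18} conjectures that each local model has an equivariant modification over the reflex field, with the same generic fiber, which is regular and whose special fiber has simple normal crossings. We refer to Yang-Zachos-Zhao \cite{YZZa, YZZb} for the statement and for known cases.

For a Weil restriction along a ramified extension $K/F$, the standard tool is the splitting model of Pappas-Rapoport \cite{PR03, PR05}. At special level it is even smooth. However, it lives over the Galois closure of $K$, and it depends on an ordering of the embeddings of $K$. The first example is $\GL_2$ over a quadratic extension. Here the local model is given near its worst point by $yz=(x-\al)(x-\be)$, where $\al,\be$ are conjugate uniformizers. The two splitting models are the two small resolutions, and the Galois group exchanges them. Their join, the blow up of $(x-\al,x-\be,y,z)$, is Galois equivariant. This suggests an approach to the conjecture in general: take the join of all conjugate splitting models, divide by the Galois group, and resolve.

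We show that this approach meets the whole problem of resolution in characteristic $p$, and so does any other approach whose result carries the splitting. The group $\Res_{K/F}\GL_4$ with special level suffices. The descended splitting model has essentially arbitrary singularities, cf.~Theorem \ref{murphy_thm}, so the theorem of Haines-Richarz does not extend to it. Moreover, given any variety $Y$ over $\bar\bbF_p$, every equivariant regular normal crossings model which dominates the descended splitting model contains a log resolution of $Y$ as soon as $K/F$ is large, cf.~Theorem \ref{main_thm}. These results are obstructions, and they fall short of deciding Pappas' conjecture, which does not require the resolution to carry the splitting. We neither prove nor disprove that conjecture here.

The proofs rest on the universality of plane configurations, which goes back to von Staudt and Mn\"ev \cite{Mn88}. Its scheme theoretic form is due to Lafforgue \cite{La03}, who also pointed out its bearing on resolution of singularities, cf.~also \cite{Va06, LV13}. The closest results known to us are those of Lafforgue and of Keel-Tevelev \cite{KT06} on compactified configuration spaces. In our setting the configurations are produced by the Galois group. The generic fiber is geometrically a product of Grassmannians of lines in $\bbP^3$, one for each embedding of $K$. The second step of a splitting detects whether the first two of these lines meet modulo $p$. If the Galois group is doubly transitive, then a Galois equivariant splitting detects this for all pairs. We encode $Y$ by such incidences, and use a valuation of high rank to force a stratum with prescribed function field on every regular model. This last device is familiar from the theory of skeleta, cf.~\cite{MN15}.

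\section{Main result}\label{main_sec}

Fix a prime $p$ and an algebraic closure $k$ of $\bbF_p$. Let $F$ be the completed maximal unramified extension of a local field of residue characteristic $p$, of mixed or equal characteristic. Let $\calO$ be its ring of integers, and let $\pi$ be a uniformizer of the local field. For a power $q\geq 3$ of $p$ we put
\[
Q=u^q+\pi u+\pi,\qquad \calO_K=\calO[u]/(Q).
\]
This is a separable Eisenstein polynomial. We write $\Om$ for its set of roots, $L$ for its splitting field and $\Ga=\operatorname{Gal}(L/F)$.

We consider $G=\Res_{K/F}\GL_4$, the special parahoric group scheme $\calG=\Res_{\calO_K/\calO}\GL_4$, and the cocharacter $\mu$ which equals $(1,1,0,0)$ at each embedding of $K$. The reflex field is $F$. These data are defined over the local field, and regular normal crossings models over it give such models over $\calO$ by base change. Let $\Gr$ be the Grassmannian of rank $2$ direct summands of $V=\bbZ^4$. The flag variety of $\mu$ is $X=\Res_{K/F}(\Gr_K)$. The local model $M$ is the closure of $X$ in the Grassmannian of the $\calO$-module $\calO_K^4$. It is normal and Cohen-Macaulay, cf.~\cite{PR03, HR}.

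Choose a numbering $\Om=\{\al_1,\ldots,\al_q\}$. The \emph{splitting model} $M^\spl$ is the $\calO_L$-scheme whose $R$-points are the flags of direct summands
\[
0=\calF_0\subset\calF_1\subset\ldots\subset\calF_q\subset \calO_K^4\otimes_\calO R,\qquad \operatorname{rank}\calF_j=2j,\qquad (u-\al_j)\calF_j\subset\calF_{j-1}.
\]
It is an iterated $\Gr$-bundle with generic fiber $X_L$, cf.~\cite{PR03, PR05}.

\begin{dfn}
A \emph{model} of $X$ is a flat proper $\calO$-scheme $N$ with generic fiber $X$. It \emph{splits} if the inclusion $X_L\to M^\spl$ extends to the normalization $\tilde N$ of $N\otimes_\calO\calO_L$.
\end{dfn}

Let $J$ be the closure of $X_L$ in the product of all $\Ga$-conjugates of $M^\spl$. The \emph{descended splitting model} is
\[
M^\des=J/\Ga.
\]
It is a projective $\calG$-equivariant model of $X$ which maps to $M$. A normal model splits if and only if it maps to $M^\des$, cf.~Lemma \ref{blow_lem}.

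We call a flat scheme over a discrete valuation ring \emph{snc} if it is regular and its reduced special fiber is a strict normal crossings divisor. A \emph{stratum} is a connected component of an intersection of irreducible components of the reduced special fiber.

\begin{thm}\label{main_thm}
Let $Y$ be an integral projective $k$-scheme, and let $Z\subsetneq Y$ be a closed subset. There is an integer $q_0=q_0(Y,Z)$ such that the following holds for all $q\geq q_0$ and all numberings of $\Om$. Let $N$ be either
\begin{enumerate}
\item[a)] an snc model of $X$ which splits, or
\item[b)] a proper snc $\calO_L$-scheme with generic fiber $X_L$, to which both the action of $\Ga$ and the map $X_L\to M^\spl$ extend.
\end{enumerate}
Then one has:
\begin{enumerate}
\item[i)] Some stratum of $N$ is birational to $Y\times\bbP^{14}$.
\item[ii)] Suppose that the action of the subgroup $\GL_4\subset\calG$ extends to $N$. Then the special fiber of $N$ contains a smooth closed subvariety $Y'$ with a birational morphism $Y'\to Y$, such that the preimage of $Z$ is the support of a strict normal crossings divisor.
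\end{enumerate}
\end{thm}

\begin{cor}\label{main_cor}
Suppose that for infinitely many $q$ the local model $M$ has a $\calG$-equivariant snc resolution which splits for some numbering. Then for every integral projective $k$-scheme $Y$, of any dimension, and every closed $Z\subsetneq Y$, there is a proper birational morphism $Y'\to Y$ with $Y'$ smooth such that the preimage of $Z$ is the support of a strict normal crossings divisor.
\end{cor}

\begin{rmk}
i) The conclusion of Corollary \ref{main_cor} is de Jong's theorem \cite{dJ96} with a birational morphism in place of an alteration. It is known in dimension at most three \cite{CP19}, and to our knowledge it is open from dimension four on. If $N$ is projective, then so is $Y'$.\smallskip\\
ii) The proof of Theorem \ref{main_thm} uses only that $\calF_1$ and $\calF_2$ extend.\smallskip\\
iii) Case b) shows that extending the base to $L$ does not help, as long as one insists on Galois equivariance.
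\end{rmk}

Our second theorem describes the singularities of $M^\des$ itself. Two pointed schemes are \emph{smoothly equivalent} if a third pointed scheme maps smoothly to both. Put $\delta=\al_2-\al_1$. For an ideal $\fraka\subset\bbZ[t]=\bbZ[t_1,\ldots,t_n]$ consider the dilatation
\[
D(\fraka)=\Spec\,\calO_L[t][\fraka/\delta].
\]
Its generic fiber is $\bbA^n_L$, and its special fiber lies over $V(\fraka)$.

\begin{thm}\label{murphy_thm}
Let $\fraka\subset\bbZ[t]$ be any ideal, and let $\xi\in V(\fraka)(k)$. For all sufficiently large $q$ and all numberings of $\Om$, each $k$-point of $D(\fraka)$ above $\xi$ is smoothly equivalent to a point of $M^\des$. In particular, for large $q$ the scheme $M^\des$ is neither normal nor Cohen-Macaulay.
\end{thm}

Theorem \ref{murphy_thm} is proved in \S\ref{murphy_sec}, and Theorem \ref{main_thm} in \S\ref{res_sec}. The corollary is immediate from Theorem \ref{main_thm} ii).

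\section{Preliminaries on splitting models}

\subsection{The Galois group}

\begin{lem}\label{galois_lem}
The group $\Ga$ acts simply transitively on ordered pairs of distinct roots. For all $\al\neq\be$ in $\Om$ one has $\al-\be\in\delta\calO_L^\times$, and $\delta$ is not a unit.
\end{lem}
\begin{proof}
Fix $\al\in\Om$, and normalize the valuation so that $\al$ has valuation $1$ and $\pi$ has valuation $q$. The polynomial
\[
\frac{Q(\al+y)}{y}=y^{q-1}+\sum_{i=2}^{q-1}\binom qi\al^{q-i}y^{i-1}+(\pi+q\al^{q-1})
\]
has constant term of valuation $q$, and its middle coefficients have larger valuation. So all its roots have valuation $q/(q-1)$, and it is irreducible over $F(\al)$. A root generates an extension of $F(\al)$ of degree $q-1$. This degree is prime to $p$ and $k$ is algebraically closed, so the extension is Galois. Hence $\Ga$ is doubly transitive of order $q(q-1)$.
\end{proof}

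\subsection{The join as a blow up}

Put $P=\prod_{\al\in\Om}\Gr_{\calO_L}$, with universal subbundles $x_\al\subset V_P=V\otimes\calO_P$. Its generic fiber is $X_L$. The Galois action extends to $P$, and on $P_k$ it permutes the factors.

For $S\subset\Om$ put $Q_S=\prod_{\al\in S}(u-\al)$ and $A_S=\calO_L[u]/(Q_S)$. Evaluation at the roots gives a map of vector bundles
\[
\ev_S\colon A_S\otimes_{\calO_L}V_P\longrightarrow\bigoplus_{\al\in S}V_P/x_\al,
\]
which is surjective over $X_L$. Let $I_S\subset\calO_P$ be its ideal of maximal minors. The kernel of $\ev_S$ defines a morphism from $X_L$ to the Grassmannian $\Grass_S$ of rank $2|S|$ direct summands of $A_S^4$.

Put $S_j=\{\al_1,\ldots,\al_j\}$ and $\calS=\{\ga S_j\mid \ga\in\Ga,\ 1\leq j\leq q\}$. By Lemma \ref{galois_lem}, the set $\calS$ contains all subsets of $\Om$ with one or two elements.

\begin{lem}\label{blow_lem}
i\textup{)} The scheme $J$ is the blow up of $P$ in the ideal $\prod_{S\in\calS}I_S$.\smallskip\\
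ii\textup{)} A normal model $N$ splits if and only if the identity of $X$ extends to $N\to M^\des$. In this case there is a $\Ga$-equivariant map $\tilde N\to J$.
\end{lem}
\begin{proof}
i) Multiplication by $Q/Q_S$ identifies $A_S^4$ with the submodule of $A_\Om^4$ killed by $Q_S$. In this way $\calF_j$ becomes a direct summand of $A_{S_j}^4\otimes R$, which over $X_L$ is the kernel of $\ev_{S_j}$. As $M^\spl$ is flat, it is the closure of $X_L$ in $\prod_j\Grass_{S_j}$. Hence $J$ is the closure of $X_L$ in $\prod_{S\in\calS}\Grass_S$. The factors with $|S|=1$ give $P$. For each $S$, the Pl\"ucker embedding shows that the closure of $X_L$ in $P\times\Grass_S$ is the blow up of $I_S$.

ii) Suppose that $N$ splits. Since $\Ga$ acts on $\tilde N$, the maps to all conjugates of $M^\spl$ extend to $\tilde N$. This gives an equivariant map $\tilde N\to J$, and hence a map $N=\tilde N/\Ga\to M^\des$. Conversely, a map $N\to M^\des$ lifts to a map from $\tilde N$ to the normalization of $J$.
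\end{proof}

\subsection{Pairs of roots}

On $\Gr\times\Gr$ let $h(x,x')$ be the determinant of the map $x\to V/x'$. It is a section of a $\GL_4$-equivariant line bundle, and it equals the wedge product of the Pl\"ucker vectors. We write $h_{\al\be}=h(x_\al,x_\be)$, and view it locally as a function.

\begin{lem}\label{pair_lem}
Near any point of $P_k$ at which $x_\al\neq x_\be$ one has $I_{\{\al,\be\}}=(h_{\al\be},\delta)$.
\end{lem}
\begin{proof}
In the basis $1,u-\al$ the map $\ev_{\{\al,\be\}}$ reads
\[
(w,w')\longmapsto\big(w\bmod x_\al,\;\; w+(\be-\al)w'\bmod x_\be\big).
\]
So its cokernel is $C/\delta C$, where $C$ is the cokernel of $x_\al\to V_P/x_\be$. The latter map has rank at least one at the given point, so that locally $C\simeq\calO_P/(h_{\al\be})$. The lemma follows because $I_{\{\al,\be\}}$ is the zeroth Fitting ideal of $C/\delta C$.
\end{proof}

\subsection{Larger sets of roots}

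This subsection is needed only for Theorem \ref{murphy_thm}. The elements $\zeta_\al=(\al-\al_1)/\delta$ of $\calO_L$ have pairwise distinct residues $\bar\zeta_\al\in k$. For $x\in P(k)$ and $S\subset\Om$ define a vector bundle on $\bbP^1_k$ by
\[
\calV_S(x)=\ker\Big(\calO_{\bbP^1}^4\longrightarrow\bigoplus_{\al\in S}k^4/x_\al\Big),
\]
where the summand indexed by $\al$ is supported at $\bar\zeta_\al$. A bundle $\bigoplus_i\calO(-n_i)$ is \emph{balanced} if the $n_i$ differ by at most one.

\begin{lem}\label{large_lem}
i\textup{)} If $\calV_S(x)$ is balanced, then $I_S$ is principal near $x$.\smallskip\\
ii\textup{)} Let $U\subset\Om$, and fix $x_\al\in\Gr(k)$ for $\al\in U$. If $2|S\cap U|\leq|S|+1$, then $\calV_S(x)$ is balanced for a general choice of the $x_\al$ with $\al\notin U$.
\end{lem}
\begin{proof}
i) Let $s=|S|$. In the basis $(u-\al_1)^i$, $0\leq i<s$, the matrix of $\ev_S$ is
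\[
(B_0\mid\delta B_1\mid\ldots\mid\delta^{s-1}B_{s-1}),
\]
where $B_i$ is the $2s\times4$ matrix of $w\mapsto(\zeta_\al^iw\bmod x_\al)_{\al\in S}$. At $x$, the matrix $(B_0\mid\ldots\mid B_i)$ has kernel $H^0(\calV_S(x)(i))$ and cokernel $H^1(\calV_S(x)(i))$. One of these vanishes because the bundle is balanced, so the matrix has maximal rank for each $i$. Put $r=\lfloor s/2\rfloor$. Then the columns of $B_0,\ldots,B_{r-1}$, together with $2s-4r$ suitable columns of $B_r$, form an invertible matrix at $x$. The corresponding minor of $\ev_S$ is a unit times a power of $\delta$, and this power divides all other maximal minors.

ii) Being balanced is an open condition, so it is enough to find one choice. Put $t=|S\cap U|$ and $\calV_{S\cap U}(x)=\bigoplus_{i=1}^4\calO(-n_i)$. Then $0\leq n_i\leq t$ and $\sum n_i=2t$. We add the roots in $S\setminus U$ one at a time. For a new root $\al$ we take $x_\al$ to be the fiber at $\bar\zeta_\al$ of the sum of two summands with the largest $n_i$. This raises the other two $n_i$ by one, and it takes balanced bundles to balanced bundles.

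It remains to see that for $t\geq1$ the bundle is balanced after $t-1\leq|S\setminus U|$ steps. The numbers $d_i=t-n_i$ satisfy $0\leq d_i\leq t'$ and $\sum d_i=2t'$ with $t'=t$. For $t'>0$, at most two of them equal $t'$ and at least two are positive. So one step gives the same conditions with $t'-1$ in place of $t'$. For $t'=1$ the $d_i$ are $1,1,0,0$, and the bundle is balanced.
\end{proof}

\subsection{Sparse sets of roots}

\begin{lem}\label{sparse_lem}
Fix $m\geq6$. For all sufficiently large $q$ and all numberings there is a subset $U\subset\Om$ with $m$ elements such that
\begin{enumerate}
\item[i)] the stabilizer of $U$ in $\Ga$ is trivial, and
\item[ii)] $2|S\cap U|\leq|S|+1$ for every $S\in\calS$ which is not a two-element subset of $U$.
\end{enumerate}
\end{lem}
\begin{proof}
An element $\ga\neq1$ fixes at most one root. So a $\ga$-stable set with $m$ elements is a union of at most $(m+1)/2$ orbits of $\ga$. Hence the number of sets violating i) is $O(q^{2+(m+1)/2})$.

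There are at most $q^2\binom{2m}3$ triples of roots which lie in some $\ga S_{2m}$. So the number of $m$-element sets containing such a triple is $O(q^{m-1})$. A set $U$ containing no such triple satisfies ii). Indeed, $|S\cap U|\leq2$ if $|S|\leq2m$, and $|S\cap U|\leq m$ in any case.

Both bounds are $o(q^m)$, with constants depending only on $m$.
\end{proof}

\section{Plane configurations}\label{config_sec}

\subsection{Embedding into the Grassmannian}

Write $V=\Pi\oplus O$ with $\Pi$ of rank $3$ and $O$ of rank $1$. A \emph{point} is a rank $1$ direct summand of $\Pi$, and a \emph{line} is a rank $2$ direct summand, over any base. We attach to them points of $\Gr$ by
\[
\hat a=a\oplus O\quad\text{for a point $a$},\qquad \hat b=b\quad\text{for a line $b$}.
\]
Distinct points and lines have distinct images. The section $h(\hat e,\hat e')$ vanishes identically if $e,e'$ are two points or two lines. For a point and a line it is the equation of their incidence.

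The Pl\"ucker vectors of points lie in $\Pi\otimes O$, and those of lines lie in the complement $\wedge^2\Pi$. Thus a set of points and lines has linearly independent Pl\"ucker vectors if and only if its points are linearly independent and its lines are linearly independent.

We use homogeneous coordinates on $\bbP(\Pi)$ in which the affine point $(s,s')$ is $[s:s':1]$, and we put
\begin{gather*}
a_1=[0:0:1],\quad a_2=[1:0:0],\quad a_3=[0:1:0],\quad a_4=[1:1:1],\\
b_1=a_1a_2,\qquad b_2=a_1a_3,\qquad b_3=a_2a_3.
\end{gather*}
Let $H\simeq\bbG_m^2\subset\GL_4$ be the group acting by scalars on $\Pi$ and on $O$. It fixes every $\hat e$. The quotient $\GL_4/H$ is rational of dimension $14$.

\begin{lem}\label{mono_lem}
Let $T$ be a subscheme of the scheme of $m$-tuples of points and lines of given types. Assume that on $T$ four of the points are $a_1,\ldots,a_4$, and that two of the lines are distinct in every fiber. Then the map
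\[
\GL_4/H\times T\longrightarrow\Gr^m,\qquad (g,e)\longmapsto g\hat e,
\]
is a monomorphism.
\end{lem}
\begin{proof}
Suppose that $g\hat e=\hat e'$ for $R$-points $g,e,e'$. Then $g$ preserves $O=\hat a_1\cap\hat a_2$. It also preserves $\Pi$, which is the sum of two distinct lines. On $\Pi$ it fixes $a_1,\ldots,a_4$, so it is a scalar there. Hence $g\in H$ and $e=e'$.
\end{proof}

\begin{lem}\label{trans_lem}
Let $x=(x_1,\ldots,x_m)$ be a point of $\Gr^m$ over a field. For each $j$ let $B_j\subset\{1,\ldots,j-1\}$ be such that $h(x_i,x_j)=0$ for $i\in B_j$, and such that the Pl\"ucker vectors of the $x_i$ with $i\in B_j\cup\{j\}$ are linearly independent. Then the sections $h_{ij}$, for $1\leq j\leq m$ and $i\in B_j$, have linearly independent differentials at $x$.
\end{lem}
\begin{proof}
The wedge pairing on $\wedge^2V$ is perfect in every characteristic, and it is the polar form of the Klein quadric $\Gr$. So the tangent space at $x_j$ is $x_j^\perp/x_j$, up to a twist, and the pairing on it is perfect. The differential of $h_{ij}$ along the $j$-th factor is the pairing with $x_i\in x_j^\perp/x_j$. For fixed $j$ these differentials are independent by assumption. The Jacobian matrix is block triangular, so the lemma follows.
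\end{proof}

We use these lemmas together with the following fact: a monomorphism between smooth schemes of the same relative dimension is \'etale, and hence an open immersion.

\subsection{Incidence schemes}

An \emph{incidence scheme} is a locally closed subscheme of a product of copies of $\bbP^2_\bbZ$ and its dual, of the following kind. The first four points are $a_1,\ldots,a_4$. The points are pairwise distinct, and so are the lines. For each point and each line, either incidence or non-incidence is imposed. We use the universality theorem in the following form, cf.~\cite{LV13}, and \cite[Ch.~I]{La03} for an earlier version.

\begin{thm}\label{mnev_thm}
Let $T$ be a scheme of finite type over $\bbZ$, and let $\xi\in T$. Then there are an incidence scheme $\calI$ and a smooth morphism from an open subscheme of $\calI$ to $T$ whose image contains $\xi$.
\end{thm}

\begin{prop}\label{inc_prop}
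Let $\calI$ be an incidence scheme with $m$ points and lines in total. Let $e\in\calI(k)$ be a configuration which contains three non-concurrent lines. Let $W\subset\Gr^m$ be the zero scheme of those $h_{ij}$ which vanish at $\hat e$. Then $\GL_4/H\times\calI\to W$ is an open immersion near $(1,e)$.
\end{prop}
\begin{proof}
Let $T\supset\calI$ be the scheme of configurations in which the first four points are $a_1,\ldots,a_4$ and the lines are distinct, with no further conditions. It is smooth of relative dimension $2m-8$. By Lemma \ref{mono_lem}, $\GL_4/H\times T\to\Gr^m$ is a monomorphism from a smooth scheme of relative dimension $2m+6$.

Order the lines so that the first three are not concurrent at $e$. For the second point let $B_j$ consist of the first point. For each later point let $B_j$ consist of two earlier points among $a_1,a_2,a_3$ which are not collinear with it at $e$. Proceed dually for the lines. By Lemma \ref{trans_lem}, these $2m-6$ equations define near $\hat e$ a smooth scheme of relative dimension $2m+6$. They vanish on $\GL_4/H\times T$, which is therefore open in this scheme near $(1,e)$.

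On $\GL_4/H\times T$ the other equations between two points or two lines vanish identically. The remaining equations of $W$ are the incidences which define $\calI$ near $e$.
\end{proof}

\subsection{Constructions}

For Theorem \ref{main_thm} we need equations which are transversal at a given point. We obtain them directly from von Staudt's constructions.

A \emph{construction} is a finite sequence $e=(e_1,\ldots,e_m)$ of points and lines over $\bbZ[t_1,\ldots,t_n]$ of the following form. It begins with $a_1,\ldots,a_4,b_1,b_2,b_3$. Next come the \emph{input points} $(t_1,0),\ldots,(t_n,0)$. Each later term is the join of two earlier points, or the intersection of two earlier lines, which are distinct in every fiber. Repetitions are allowed. In particular, we may append any number of copies of $a_1=b_1\cap b_2$.

\begin{lem}\label{staudt_lem}
Given finitely many $g\in\bbN[t]$, there is a construction which contains the points $(g,0)$ and the vertical lines $\{s=g\}$.
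\end{lem}
\begin{proof}
Adjoin the diagonal $a_1a_4$ and its point at infinity. We may draw the horizontal line, the vertical line and the line of slope one through any affine point already obtained. We may also intersect two affine lines whose directions differ in every fiber. Call $g$ obtained if it is a coordinate of an affine point already obtained. Using the diagonal, we can then construct $(g,g')$ for any two obtained values $g,g'$.

The values $0$, $1$ and $t_i$ are obtained. The line of slope one through $(0,g')$ meets $\{s=g\}$ in $(g,g+g')$. The line through $(0,0)$ and $(1,g')$ meets $\{s=g\}$ in $(g,gg')$. So all of $\bbN[t]$ can be obtained.
\end{proof}

\begin{prop}\label{con_prop}
Let $\xi$ be any point of the scheme $\bbA^n_k$. There is a construction $e=(e_1,\ldots,e_m)$ with the following property, which persists after appending copies of $a_1$. Let $y\in\Gr_k^m$ be the image of the generic point of $\GL_4/H\times\overline{\{\xi\}}$ under $(g,t)\mapsto g\,\hat e(t)$. Then $\kappa(y)$ is the function field of $\GL_4/H\times\overline{\{\xi\}}$, and there is a set $\calE$ of pairs of indices such that
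\begin{enumerate}
\item[i)] $x_i\neq x_j$ at $y$ for all $\{i,j\}\in\calE$, and
\item[ii)] the $h_{ij}$ with $\{i,j\}\in\calE$ form a regular system of parameters of $\calO_{\Gr_k^m,y}$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $k/\bbF_p$ is separable algebraic, there are $f_1,\ldots,f_r\in\bbZ[t]$ which form a regular system of parameters of $\calO_{\bbA^n_k,\xi}$. Write $f_i=g_i-g_i'$ with $g_i,g_i'\in\bbN[t]$. Choose a construction containing the points $(g_i,0)$ and the lines $\{s=g_i'\}$, and append any number of copies of $a_1$.

We attach to each term a set $B_j$ of earlier terms. For the first seven terms we take:
\[
\begin{array}{c|ccccccc}
e_j&a_1&a_2&a_3&a_4&b_1&b_2&b_3\\ \hline
B_j&\emptyset&a_1&a_1,a_2&a_1,a_2&a_1,a_2&a_1,a_3,b_1&a_2,a_3,b_1,b_2
\end{array}
\]
For every later point we take two of $a_1,a_2,a_3$ which are not collinear with it at $\xi$. To these we add $b_1$ if it is an input point, and otherwise the two lines which define it. For every later line we take two of $b_1,b_2,b_3$ which are not concurrent with it at $\xi$, and the two points which define it.

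This gives $14+3n+4(m-7-n)=4m-14-n$ pairs, and Lemma \ref{trans_lem} applies at $\hat e(\xi)$. So the corresponding $h_{ij}$ define near $\hat e(\xi)$ a smooth $k$-scheme $W$ of dimension $14+n$. The map $\GL_4/H\times\bbA^n_k\to\Gr_k^m$ is a monomorphism by Lemma \ref{mono_lem}, and these $h_{ij}$ vanish on it. Hence it is an open immersion into $W$ near $(1,\xi)$, and therefore near $y$. This proves the assertion on $\kappa(y)$.

Let $\calE$ consist of the pairs above and of the $r$ pairs formed by the point $(g_i,0)$ and the line $\{s=g_i'\}$. The equation of the $i$-th new pair restricts on $W$ to a unit times $f_i$, which gives ii). Each pair in $\calE$ consists of a point and a line, or of two terms which are distinct at $\xi$. This gives i).
\end{proof}

\section{Singularities of the descended splitting model}\label{murphy_sec}

\subsection{A lemma on dilatations}

Let $P'$ be a smooth $\calO_L$-scheme, and let $W\subset P'$ be a closed subscheme with ideal $I_W$. We write $D_W(P')$ for the relative spectrum of $\calO_{P'}[I_W/\delta]$. Its formation commutes with flat base change in $P'$. Moreover $D_{W\times0}(P'\times\bbA^n)\simeq D_W(P')\times\bbA^n$.

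\begin{lem}\label{dil_lem}
Let $\phi\colon W\to V(\fraka)_{\calO_L}$ be a morphism which is smooth at $x\in W(k)$. Then each $k$-point of $D(\fraka)$ above $\phi(x)$ is smoothly equivalent to a point of $D_W(P')$ above $x$.
\end{lem}
\begin{proof}
We work near $x$, and extend $\phi$ to $\tilde\phi\colon P'\to\bbA^n$. The map $\Phi\colon P'\times\bbA^n\to\bbA^n$ given by $\Phi(y,s)=\tilde\phi(y)+s$ is smooth. The inclusion $W\times0\subset\Phi^{-1}(V(\fraka))$ is a closed immersion of smooth $V(\fraka)_{\calO_L}$-schemes. So near $(x,0)$ it is cut out by functions $z_1,\ldots,z_r$ whose differentials are independent along the fibers of $\Phi$.

The map $(\Phi,z)\colon P'\times\bbA^n\to\bbA^n\times\bbA^r$ is then smooth at $(x,0)$, and locally $W\times0$ is the preimage of $V(\fraka)\times0$. Hence, above a neighborhood of $(x,0)$, the scheme $D_W(P')\times\bbA^n$ is the base change of $D(\fraka)\times\bbA^r$ along this smooth map. The lemma follows.
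\end{proof}

\subsection{Proof of Theorem \ref{murphy_thm}}

By Theorem \ref{mnev_thm} there are an incidence scheme $\calI$, a point $e\in\calI(k)$, and a map $\calI\to V(\fraka)$ which is defined and smooth near $e$ and sends $e$ to $\xi$. We add three general lines to the configuration, which changes $\calI$ locally by a smooth morphism. Then Proposition \ref{inc_prop} applies, and the number $m$ of points and lines is at least $7$.

For large $q$ choose $U\subset\Om$ as in Lemma \ref{sparse_lem}, and index the terms of $e$ by $U$. Define $x\in P(k)$ by $x_\al=\hat e_\al$ for $\al\in U$, and by a general choice of $x_\al$ for $\al\notin U$. The $x_\al$ are pairwise distinct. By Lemma \ref{large_lem}, the ideal $I_S$ is principal near $x$ for every $S\in\calS$ which is not a two-element subset of $U$.

Let $\calE$ be the set of pairs $\{\al,\be\}\subset U$ with $h_{\al\be}(x)=0$. By Lemmas \ref{blow_lem} and \ref{pair_lem}, above a neighborhood of $x$ the scheme $J$ is the blow up of
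\[
\prod_{\{\al,\be\}\in\calE}(h_{\al\be},\delta).
\]
The open subscheme on which $\delta$ generates every factor is $D_W(P)$, where $W\subset P$ is defined by the $h_{\al\be}$ with $\{\al,\be\}\in\calE$. By Proposition \ref{inc_prop}, near $x$ the scheme $W$ is smooth over $\calI_{\calO_L}$, and hence over $V(\fraka)_{\calO_L}$. Lemma \ref{dil_lem} now shows that each $k$-point of $D(\fraka)$ above $\xi$ is smoothly equivalent to a point of $J$ above $x$.

As the $x_\al$ are pairwise distinct, the point $x$ has trivial stabilizer in $\Ga$. So $J\to M^\des$ is \'etale at all points above $x$, cf.~\cite[Exp.~V, \S2]{SGA1}. This proves the first assertion.

For the second, take $\fraka=(t_1^4,t_1^3t_2,t_1t_2^3,t_2^4)$ and $\xi=0$. Since $\fraka$ is a monomial ideal, the algebra $\bbZ[t][s,\fraka/s]$ is free over $\bbZ[s]$. So $D(\fraka)$ is its base change along $s\mapsto\delta$, and the special fiber of $D(\fraka)$ is the spectrum of $\operatorname{gr}_\fraka k[t_1,t_2]$. We have
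\[
t_1^2t_2^2\notin\fraka,\qquad t_1^2t_2^2\cdot(t_1,t_2)\subset\fraka,\qquad t_1^2t_2^2\cdot\fraka\subset(t_1,t_2)^8=\fraka^2.
\]
Thus the special fiber has depth $0$ at the vertex. The local ring of $D(\fraka)$ at this point has depth $1$ and dimension $3$. It is neither normal nor Cohen-Macaulay, and both failures are preserved by smooth equivalence. \qed

\section{Regular models and resolution of singularities}\label{res_sec}

In case a) of Theorem \ref{main_thm} we keep the notation $\tilde N$ for the normalization of $N\otimes_\calO\calO_L$. In case b) we put $\tilde N=N$. In both cases $\Ga$ acts on $\tilde N$, and the argument of Lemma \ref{blow_lem} ii) gives $\Ga$-equivariant maps $\tilde N\to J\to P$. In particular,
\begin{equation}\label{principal}
I_{\{\al,\be\}}\cdot\calO_{\tilde N}\ \text{ is invertible for all }\al\neq\be\text{ in }\Om.
\end{equation}

\subsection{Encoding the variety}\label{encode}

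Blowing up $Z$, we may assume that $Z$ is the support of an effective Cartier divisor. Embed $Y$ in a projective space whose coordinates $w_i$ do not vanish identically on $Y$. Choose a form $g$ of some degree $d$ which vanishes on $Z$ but not on $Y$. Let $t_1,\ldots,t_n\in k(Y)^\times$ be the list of all functions $w_i/w_j$ and $g/w_j^d$. They define a point $\xi\in\bbA^n_k$ with $\kappa(\xi)=k(Y)$.

Apply Proposition \ref{con_prop} to $\xi$. Let $m_0\geq6$ be the number of terms of the construction which differ from $a_1$ at $\xi$. For $q$ large in terms of $m_0$ and the length of the construction, we append copies of $a_1$ until there are $q>2m_0$ terms. By Lemma \ref{sparse_lem} i) we can index the terms by $\Om$ so that the $m_0$ terms different from $a_1$ correspond to a subset $U$ with trivial stabilizer. This fixes $q_0$.

We obtain a point $y\in P_k$ whose residue field is the function field of $\GL_4/H\times Y$. Let $h_1,\ldots,h_c$ be the equations $h_{\al\be}$ of the pairs in $\calE$, and let $\pi_L$ be a uniformizer of $L$. Then $\pi_L,h_1,\ldots,h_c$ is a regular system of parameters of $\calO_{P,y}$. By Lemma \ref{pair_lem} and \eqref{principal}, each ideal $(h_i,\delta)$ becomes principal at every point of $\tilde N$ above $y$.

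\begin{lem}\label{stab_lem}
The point $y$ has trivial stabilizer in $\Ga$.
\end{lem}
\begin{proof}
The stabilizer preserves the partition of $\Om$ according to the value of $x_\al$ at $y$. The unique largest class of this partition is $\Om\setminus U$.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm} i\textup{)}}\label{proof_i}

Let $v$ be the valuation of the function field of $P$, with values in the lexicographically ordered group $\bbZ^{c+1}$, which is attached to the flag
\[
(\pi_L)\subset(\pi_L,h_1)\subset\ldots\subset(\pi_L,h_1,\ldots,h_c)
\]
in $\calO_{P,y}$. Its residue field is $\kappa(y)$. The values of $\pi_L,h_1,\ldots,h_c$ are linearly independent, and $v(h_i)<v(\delta)$ for all $i$.

Let $\tilde z$ be the center of $v$ on the proper scheme $\tilde N$, and let $z\in N$ be its image. The point $\tilde z$ lies above $y$. The inclusions $\kappa(y)\subset\kappa(\tilde z)\subset\kappa(v)$ are therefore equalities, and the dimension formula gives $\dim\calO_{\tilde N,\tilde z}=c+1$.

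By Lemma \ref{stab_lem} the stabilizer of $\tilde z$ is trivial. In case a) we have $N=\tilde N/\Ga$, so $\tilde N\to N$ is \'etale at $\tilde z$ and $\kappa(z)=\kappa(\tilde z)$, cf.~\cite[Exp.~V, \S2]{SGA1}. In case b) the same holds trivially.

Let $\tau_1,\ldots,\tau_s$ be local equations of the components of the special fiber of $N$ through $z$. They are part of a regular system of parameters of the regular local ring $\calO_{\tilde N,\tilde z}$. In this ring the ideal $(h_i,\delta)$ is principal, so it is generated by $h_i$ or by $\delta$. Since $v(h_i)<v(\delta)$, it is generated by $h_i$. Thus each of $\pi_L,h_1,\ldots,h_c$ divides a power of $\pi$, and so it is a unit times a monomial in the $\tau_j$. Their values are independent, which forces $s\geq c+1$.

It follows that $s=c+1$, and that the closure $E$ of $z$ is a stratum of $N$. It is smooth and proper over $k$, with function field $\kappa(y)$. As $\GL_4/H$ is rational of dimension $14$, part i) follows. \qed

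\subsection{The boundary of the stratum}

Let $\partial E$ be the intersection of $E$ with the union of those components of the special fiber which do not contain $E$. It is a strict normal crossings divisor on $E$. The closure $\tilde E$ of $\tilde z$ is finite and birational over the normal scheme $E$, so that $\tilde E\simeq E$. We obtain a morphism
\[
\rho\colon E\longrightarrow P_k
\]
which is birational onto the closure of $y$.

\begin{lem}\label{unit_lem}
Let $\al\neq\be$ be roots such that $h_{\al\be}(y)\neq0$. Let $w\in E\setminus\partial E$ be a point such that $x_\al\neq x_\be$ at $\rho(w)$. Then $h_{\al\be}(\rho(w))\neq0$.
\end{lem}
\begin{proof}
Let $\tilde w\in\tilde E$ be the point above $w$. We claim that $\tilde N\to N$ is \'etale at $\tilde w$. Only case a) needs an argument. The map is finite, and it is \'etale on generic fibers. It is \'etale at all points above $z$, because these are conjugate to $\tilde z$. Every component of the special fiber through $w$ contains $z$, so the map is \'etale above the generic points of these components. As $N$ is regular and $\tilde N$ is normal, the claim follows from the Zariski-Nagata purity theorem.

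So $\calO_{\tilde N,\tilde w}$ is regular. The equations $\tau_1,\ldots,\tau_{c+1}$ of the components through $w$ are part of a regular system of parameters of this ring, and they vanish on $\tilde E$. By Lemma \ref{pair_lem} and \eqref{principal}, the ideal $(h_{\al\be},\delta)$ is principal at $\tilde w$. A generator divides $\delta$, so it is a unit times a monomial in the $\tau_j$. It also divides $h_{\al\be}$, which does not vanish identically on $\tilde E$. Hence the generator is a unit. Since $\delta$ vanishes at $\tilde w$, the function $h_{\al\be}$ does not.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm} ii\textup{)}}

The group scheme $\GL_4$ is smooth, so its action on $N$ lifts to $\tilde N$. The map $\tilde N\to P$ is equivariant because it is so on generic fibers. Since $\GL_{4,k}$ is connected, it preserves $E$, $\partial E$ and $\tilde E$. Hence $\rho$ is equivariant.

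Let $\operatorname{pr}\colon E\to\Gr_k^7$ be the composition of $\rho$ with the projection to the factors which carry the first seven terms of the construction. Put
\[
o=(\hat a_1,\ldots,\hat a_4,\hat b_1,\hat b_2,\hat b_3),\qquad Y'=\operatorname{pr}^{-1}(o),\qquad \partial Y'=Y'\cap\partial E.
\]
The scheme $Y'$ is closed in $E$, and hence proper. By Lemma \ref{mono_lem} the orbit of $o$ is $\GL_4/H$. The image of $\operatorname{pr}$ is the closure of this orbit. So the preimage of the orbit is a dense open subscheme of $E$, and it is isomorphic to $\GL_4\times^HY'$. In particular, $\GL_4\times Y'$ is an $H$-torsor over an open subscheme of $E$. It follows that $Y'$ is smooth and irreducible, and that $\partial Y'$ is a strict normal crossings divisor on it.

Let $Y_0\subset P_k$ be the closure of $\hat e(\xi)$. Its function field is $k(Y)$, and $H$ acts trivially on it. Over the orbit of $o$, the map $\rho$ is a birational equivariant map $\GL_4\times^HY'\to\GL_4/H\times Y_0$. So $\rho$ restricts to a birational morphism $Y'\to Y_0$.

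On $Y_0$, the factor which carries the input point $(t_i,0)$ takes values in the closed subscheme
\[
\{\hat a\mid a\subset b_1\}\simeq\bbP^1
\]
of $\Gr_k$. Hence each $t_i$ extends to a morphism $Y'\to\bbP^1$. This applies to all ratios $w_i/w_j$. So in each local ring of $Y'$ the coordinates $w_i$, divided by a fixed one, are totally ordered by divisibility. Therefore the birational map from $Y'$ to $Y$ is a morphism.

Finally, let $\al$ be the root which carries $(t_i,0)$, and let $\be$ be the root which carries $b_2=\{s=0\}$. On $Y_0$ we have $x_\al\neq x_\be$ everywhere, because $x_\al$ contains $O$ and $x_\be$ does not. Moreover, $h_{\al\be}$ vanishes exactly where $t_i=0$. Since $t_i\neq0$ in $k(Y)$, Lemma \ref{unit_lem} shows that $t_i$ has no zero on $Y'\setminus\partial Y'$. Applied to the functions $g/w_j^d$, this shows that the preimage of $Z$ in $Y'$ is contained in $\partial Y'$. This preimage is the support of a Cartier divisor, so it is a union of components of $\partial Y'$. This proves Theorem \ref{main_thm}. \qed

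\end{document}
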